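\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ind}{\mathbbm{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\title[Compound Poisson law for null sets]{A short proof of the compound Poisson law for entries to null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a paper of Haydn and Vaienti states that, under polynomial
decay of correlations, the number of visits to shrinking neighbourhoods of a null
set is asymptotically compound Poisson. We give a short proof based on a first
order recursion for the generating function of the number of visits. The
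recursion yields both the limit law and its parameters. The statement needs a
correction: two examples show that it is false as printed. We prove it under an
additional assumption which justifies the short return estimate of the original
argument. Under the printed hypotheses alone, we prove that the conclusion holds
exactly when returns at intermediate times are negligible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The number of visits that an orbit of a chaotic map pays to a small set, on the
time scale given by Kac's lemma, is typically close to Poisson distributed.
Pitskel~\cite{Pit91} proved this for cylinders around generic points of Axiom~A
systems, and Chazottes and Collet~\cite{CC13} for balls in non-uniformly
hyperbolic systems. Near a periodic point the visits come in clusters and the
limit is the P\'olya-Aeppli distribution~\cite{HV09,FFT13}. Haydn and
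Vaienti~\cite{HV} replaced the point by an arbitrary null set and obtained
general compound Poisson limits. Their method was carried over to Young towers
by Yang~\cite{Y} and to random maps by Amorim, Haydn and Vaienti~\cite{AHV}.
More recently Haydn~\cite{H25} treated non-uniformly expanding maps, and Haydn
and Park~\cite{HP25} treated $\phi$-mixing measures by extending the method of
Galves and Schmitt~\cite{GS97} to higher order returns. For exponentially mixing
systems there is also a spectral approach~\cite{AFGV}.

The proof in~\cite{HV} cuts the orbit into blocks, replaces the blocks one at a
time by independent copies, and passes through a compound binomial distribution.
A separate analysis of clusters identifies the parameters. In this paper we
replace all these steps by one identity. If $S_n$ counts the visits to $U$ at
times $1,\dots,n$, then invariance of the measure $\mu$ gives
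$$
\EE z^{S_n}-\EE z^{S_{n+1}}=(1-z)\int_U z^{S_n}\,d\mu .
$$
Summed over bounded $n$, it identifies the parameters. For large $n$, mixing makes
the right side nearly proportional to $\EE z^{S_n}$, which therefore decays
geometrically in $n$. This is the compound Poisson law.

The identity is a discrete form of the Palm-Khinchin relation between entry and
return times (see~\cite{HLV05,Z}). For $z=0$, its use as a recursion is the
argument by which Hirata, Saussol and Vaienti~\cite{HSV99} obtained the
exponential law. Our point is that the same argument, run for all $z\in[0,1)$,
accounts for the clusters as well. The two dynamical inputs, a Lipschitz
approximation and a distortion estimate, follow the ideas of~\cite{CC13,HV}.
We prove both in full.

Theorem~1 of~\cite{HV} cannot be proved exactly as printed, because it is false,
even for the baker's map with Lebesgue measure. The fault lies in the estimate
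of short returns. We therefore prove two statements. The first is the theorem
with one more assumption, (VII) below, which justifies that estimate. The second
keeps exactly the printed hypotheses and exponents, and gives a necessary and
sufficient condition for the conclusion. Remark~\ref{rem.compare} compares (VII)
with the original argument, and Remark~\ref{rem.open} says what is left open.
All references to~\cite{HV} are to the arXiv text.

Section~\ref{cpd} recalls the limit law and Section~\ref{assumptions} states the
main result. Section~\ref{return.times} proves the identity and identifies the
parameters, and Section~\ref{recursion} solves the recursion.
Section~\ref{proof} proves the main result. The counterexamples are in
Section~\ref{examples}.

\section{Compound Poisson distribution}\label{cpd}

Let $s\ge0$, and let $\lambda_\ell\ge0$, $\ell\ge1$, be summable. The compound
Poisson distribution $\nu$ with parameters $s\lambda_\ell$ is the probability
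measure on $\mathbb{N}_0$ with generating function
$$
\varphi_\nu(z)=\exp\sum_{\ell\ge1}s\lambda_\ell(z^\ell-1).
$$
If $\sum_\ell\lambda_\ell=1$, it is the law of the total size of a Poisson$(s)$
number of independent clusters, each of size $\ell$ with probability
$\lambda_\ell$. If $s=0$, it is the point mass at $0$. We use the continuity
theorem~\cite[XI.6]{F}: if the generating functions of distributions $\nu_n$ on
$\mathbb{N}_0$ converge to $\varphi_\nu$ at every $z\in(0,1)$, then
$\nu_n(\{k\})\to\nu(\{k\})$ for every $k$.

\section{Assumptions and main results}\label{assumptions}

\subsection{The counting function}
Let $T$ be a $C^2$ local diffeomorphism of a manifold $M$, possibly with
singularities, and let $\mu=\PP$ be an invariant probability measure. Fix a null
set $\Gamma$. Write $U=B_\rho(\Gamma)$ for its $\rho$-neighbourhood, $\mu_U$ for
$\mu$ conditioned on $U$, and $\tau_U(x)=\min\{j\ge1:T^jx\in U\}$. Put
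$$
I_i=\ind_U\circ T^i,\qquad W_a^b=\sum_{i=a}^bI_i,\qquad Z^K=W_0^{2K},\qquad
\xi^t_U=W_0^N,
$$
where $N=\lfloor t/\mu(U)\rfloor$ and empty sums are zero. The parameters of the
limit law are
\begin{equation}\label{limits}
\lambda_\ell=\lim_{K\to\infty}\lim_{\rho\to0}\PP(Z^K=\ell\mid Z^K\ge1),\qquad
\alpha_1=\lim_{K\to\infty}\lim_{\rho\to0}\mu_U(\tau_U>K).
\end{equation}
As in~\cite{HV}, these limits are supposed to exist. It is also used
in~\cite[\S7.2]{HV} that the iterates of $T$ are Lipschitz. We only need each
$T^i$ to be Lipschitz on $B_\delta(\Gamma)$ for some $\delta=\delta(i)>0$.

\subsection{The hyperbolic structure and cylinder sets}
There are families of stable leaves $\gamma^s$ and unstable leaves $\gamma^u$
such that each $\gamma^s$ meets each $\gamma^u$ in one point. We denote by $\pi$
the projection along stable leaves onto one fixed unstable leaf. The measure
disintegrates as $\mu=\int\mu_{\gamma^u}\,d\upsilon(\gamma^u)$ into probability
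measures on the unstable leaves, and $J_n$ is the Jacobian of $T^n$ for these
leaf measures.

Each $\gamma^u$ is covered by $n$-cylinders. These are the preimages, under the
inverse branches of $T^n$, of unstable discs of a fixed radius that cover
$T^n\gamma^u$. In the \emph{expanding case} $M$ is the only unstable leaf, the
stable leaves are points, and the $n$-cylinders are the atoms of
$\bigvee_{j<n}T^{-j}\mathcal{A}$, where $\mathcal A$ is the partition into
domains of injectivity.

\subsection{Assumptions}
The symbol $\lesssim$ denotes inequality up to a constant that does not depend on
times, radii or leaves, and $\rho$ is always small. Assumptions (I)--(VI) are those
of~\cite{HV}, with the contraction of stable leaves and the lower bound on
images spelled out as they are used in \S7.2 and \S7.3 there.

\smallskip\noindent
(I) \emph{Cylinders.} There are $L,\iota>0$ such that every $n$-cylinder $\zeta$
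meets at most $L$ of the $n$-cylinders in its leaf, and $T^n\zeta$ has leaf
measure at least $\iota$.

\smallskip\noindent
(II) \emph{Decay of correlations.} If $G$ is Lipschitz and $H$ is bounded and
constant on stable leaves, then
$|\mu(G\cdot H\circ T^k)-\mu(G)\mu(H)|\lesssim k^{-p}\|G\|_{Lip}\|H\|_\infty$.

\smallskip\noindent
(III) \emph{Distortion and contraction.} There are sets $\cG_n$ with
$\mu(\cG_n^c)\lesssim n^{-q}$. Call an $n$-cylinder good if it lies in $\cG_n$,
and bad otherwise. A good $n$-cylinder $\zeta$ satisfies
$\sup_\zeta J_n\lesssim n^{\kappa'}\inf_\zeta J_n$ and
$\diam\zeta\lesssim n^{-\kappa}$, where $\kappa>1$. Moreover
$\diam T^n\gamma^s(x)\lesssim n^{-\kappa}$ for $x\in\cG_n$.

\smallskip\noindent
(IV) \emph{Dimension.} $\rho^{d_1}\le\mu(B_\rho(\Gamma))\le\rho^{d_0}$, where
$0<d_0<d_1$.

\smallskip\noindent
(V) \emph{Unstable dimension.} $\mu_{\gamma^u}(B_\rho(\Gamma))\lesssim\rho^{u_0}$.

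\smallskip\noindent
(VI) \emph{Annuli.} There are $\eta,\beta>0$ and $c\in(0,1)$ such that for
$0<r\le c\rho$
$$
\mu(B_{\rho+r}(\Gamma)\setminus B_{\rho-r}(\Gamma))\lesssim r^\eta\rho^{-\beta}\mu(B_\rho(\Gamma)).
$$

Necessarily $\beta\ge\eta$. Otherwise, iterating (VI) with $r=c\rho$ would keep
$\mu(B_\rho(\Gamma))$ away from $0$. The exponents are subject to the conditions
of~\cite[Theorem~1]{HV}:
\begin{equation}\label{exponents}
p>\frac{\beta/\eta+d_1}{d_0},\qquad
d_0>\max\Big\{\frac{d_1}{q-1},\frac{\beta}{\kappa\eta-1}\Big\},\qquad
0\le\kappa'<\kappa u_0-1,
\end{equation}
where the denominators are positive. The first two say that $v_0<d_0$, where
$$
v_0=\max\Big\{\frac{\beta/\eta+d_1}{p},\ \frac{d_1}{q-1},\ \frac{\beta}{\kappa\eta-1}\Big\}.
$$
To state the additional assumption, put $\sigma=\min\{\kappa u_0,q\}$ and
$$
m(U)=\sup_{\gamma^u,\ i\ge0}\mu_{\gamma^u}(T^{-i}U),\qquad
\Upsilon(U)=\upsilon\{\gamma^u:\mu_{\gamma^u}(U)>0\}.
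$$

\noindent
(VII) \emph{Position of the target.}
\begin{itemize}
\item[(i)] The distortion bound of (III) also holds on the bad $n$-cylinders that
meet $U$, and on each leaf their union has measure $\lesssim n^{-q}$.
\item[(ii)] $m(U)\Upsilon(U)\lesssim\mu(U)$.
\item[(iii)] $q>\kappa'+1$ and $v_0<u_0(1-\kappa'/\sigma)$.
\end{itemize}

\begin{thrm}\label{thm1}
Assume {\rm(I)--(VI)} and~\eqref{exponents}, and that the limits~\eqref{limits}
exist. For $t>0$ let $\nu$ be the compound Poisson distribution with parameters
$s\lambda_\ell$, where $s=\alpha_1t$.

{\rm(a)} If {\rm(VII)} holds, then
\begin{equation}\label{conclusion}
\lim_{\rho\to0}\PP(\xi^t_{B_\rho(\Gamma)}=k)=\nu(\{k\})\qquad
\text{for all $t>0$ and $k\ge0$.}
\end{equation}

{\rm(b)} Let $v\in(v_0,d_0)$. Whether or not {\rm(VII)} holds,
\eqref{conclusion} is equivalent to
\begin{equation}\label{star}
\lim_{K\to\infty}\limsup_{\rho\to0}\mu_U(K<\tau_U\le\rho^{-v})=0.
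\end{equation}
\end{thrm}

\begin{remark}\label{rem.compare}
In~\cite{HV} the conclusion~\eqref{conclusion} is asserted without (VII), but the
estimate of short returns in \S7.3 there relies on conditions of this kind. It
uses both halves of (i). It replaces the measure of $U$ in the image leaves by
$\mu(U)$ upon integration, a step which (ii) justifies. It sums $j^{\kappa'-q}$,
which requires $q>\kappa'+1$. Finally, it bounds
$\mu_{\gamma^u}(B_{j^{-\kappa}}(U))$ by $j^{-\kappa u_0}$, whereas (V) gives
$(\rho+j^{-\kappa})^{u_0}$. With the missing term restored, that argument needs
$v_0<u_0/(1+\kappa')$, which is at least as restrictive as the bound in (iii).
Later papers contain assumptions of the same three kinds: see Assumptions~3
and~4 in~\cite{Y}, and the target position and parametric constraints
in~\cite{AHV}.
\end{remark}

\begin{remark}\label{rem.open}
Condition (i) is void if there are no bad cylinders. Condition (ii) is automatic
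in the expanding case, and it holds for balls under the baker's map or a
hyperbolic automorphism of the $2$-torus with Lebesgue measure. Condition (iii)
is automatic if $p,q,\kappa$ can be taken arbitrarily large with $\kappa'$ fixed.
In the expanding case one may take $u_0\ge d_0$. Then (iii) follows
from~\eqref{exponents} if $\kappa'=0$, or if $q$ and $\kappa$ can be taken
arbitrarily large. In other cases (iii) can be a real restriction, and we do not
know whether it may be dropped when (i) and (ii) hold.
\end{remark}

\section{Return times}\label{return.times}

This section and the next use only the invariance of $\mu$. For $z\in[0,1)$ and
$n\ge0$ put, with $0^0=1$,
$$
F_n(z)=\int z^{W_1^n}\,d\mu,\qquad G_n(z)=\int z^{W_1^n}\,d\mu_U .
$$
Both lie in $[0,1]$ and are non-increasing in $n$. Note that $F_0=1$,
$G_n(0)=\mu_U(\tau_U>n)$, and $F_{n+1}(z)=\EE z^{W_0^n}$ by invariance.

\begin{lem}\label{identity}
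$F_n(z)-F_{n+1}(z)=(1-z)\mu(U)G_n(z)$ for all $n\ge0$.
\end{lem}

\begin{proof}
Integrate $z^{W_1^n}-z^{W_0^n}=(1-z)\ind_Uz^{W_1^n}$.
\end{proof}

Fix $z$. By a diagonal argument, every sequence $\rho\to0$ has a subsequence
along which $G_n(z)$ and $G_n(0)$ converge for all $n$. Call the limits $g_n(z)$
and $g_n(0)$. They decrease with $n$, to $g(z)$ and $\alpha_1$ respectively.

\begin{lem}\label{parameters}
For each such subsequence, $e^{-t(1-z)g(z)}=\varphi_\nu(z)$.
\end{lem}

\begin{proof}
Summing Lemma~\ref{identity} gives
$1-\EE z^{Z^K}=(1-z)\mu(U)\sum_{n=0}^{2K}G_n(z)$. For $z=0$ the left side is
$\PP(Z^K\ge1)$. Comparing the two cases, we get
$$
(1-z)\sum_{n=0}^{2K}G_n(z)
=\Big(1-\sum_{\ell\ge1}\PP(Z^K=\ell\mid Z^K\ge1)z^\ell\Big)\sum_{n=0}^{2K}G_n(0).
$$
Divide by $2K+1$, and let first $\rho\to0$ and then $K\to\infty$. The Ces\`aro
means converge, and so does the series because $z<1$. Hence
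\begin{equation}\label{g}
(1-z)g(z)=\alpha_1\Big(1-\sum_{\ell\ge1}\lambda_\ell z^\ell\Big).
\end{equation}
The right side thus lies in $[0,1-z]$ for every $z<1$. Letting $z\to1$ shows
that $\alpha_1\sum_\ell\lambda_\ell=\alpha_1$. So the right side of~\eqref{g}
equals $\sum_\ell\alpha_1\lambda_\ell(1-z^\ell)$, which proves the lemma.
\end{proof}

\begin{remark}
If the limits $\alpha_\ell=\lim_K\lim_\rho\mu_U(W_0^K=\ell)$ exist, then
$g(z)=\sum_\ell\alpha_\ell z^{\ell-1}$. Comparing coefficients in~\eqref{g} gives
$\alpha_1\lambda_\ell=\alpha_\ell-\alpha_{\ell+1}$. This is the formula
of~\cite[Theorem~2]{HV}, here without a summability condition. For related
consequences of stationarity see~\cite{AFF,JS}.
\end{remark}

\section{The approximation theorem}\label{recursion}

We keep $z\in[0,1)$ fixed and drop it from the notation.

\begin{thrm}\label{approx}
Let $1\le K\le\Delta$ be integers and put $\theta=1-(1-z)\mu(U)G_K$. Then
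$$
\big|\EE z^{W_0^N}-\theta^{N+1}\big|
\le\Delta\mu(U)+(N+1)\mu(U)\big(\cR_1+\cR_2+\Delta\mu(U)\big),
$$
where
$$
\cR_1=\sup_{n\ge\Delta}\Big|\int z^{W_1^K}z^{W_{\Delta+1}^n}\,d\mu_U-G_KF_{n-\Delta}\Big|,
\qquad \cR_2=G_K-G_\Delta .
$$
\end{thrm}

\begin{proof}
Put $e_n=G_n-G_KF_n$, so that $|e_n|\le1$. For $n\ge\Delta$ we have
$$
0\le\int z^{W_1^K}z^{W_{\Delta+1}^n}\,d\mu_U-G_n
=\int\big(z^{W_1^K}-z^{W_1^\Delta}\big)z^{W_{\Delta+1}^n}\,d\mu_U\le\cR_2,
$$
and $0\le F_{n-\Delta}-F_n\le\Delta\mu(U)$ by Lemma~\ref{identity}. Hence
$|e_n|\le\cR_1+\cR_2+\Delta\mu(U)$ for these $n$. Now Lemma~\ref{identity} reads
$$
F_{n+1}=\theta F_n-(1-z)\mu(U)e_n .
$$
Since $F_0=1$ and $0\le\theta\le1$, it follows that
$|F_{N+1}-\theta^{N+1}|\le\mu(U)\sum_{n=0}^N|e_n|$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof}

Fix $z\in(0,1)$ and $v\in(v_0,d_0)$. For part~(a) we also take
$v<u_0(1-\kappa'/\sigma)$, as (VII)(iii) allows. We apply Theorem~\ref{approx}
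with $\Delta=\lfloor\rho^{-v}\rfloor$. By (IV), $\Delta\mu(U)\to0$ as $\rho\to0$.

\subsection{Estimating $\cR_1$}\label{sec.R1}
We show that $\cR_1\to0$ as $\rho\to0$ for each fixed $K$. In this subsection
constants may depend on $K$, and (VII) is not used.

Let $n\ge\Delta$ and $D=\lfloor\Delta/2\rfloor$, and put
$$
f=\ind_U\prod_{i=1}^K\big(1-(1-z)I_i\big)=\ind_Uz^{W_1^K},\qquad
h=z^{W_{\Delta-D+1}^{n-D}} .
$$
The quantity under the supremum in $\cR_1$ is the absolute value of the
covariance of $f$ and $h\circ T^D$, divided by $\mu(U)$. We approximate $f$ and
$h$ by functions to which (II) applies.

Choose $w$ with $\beta/\eta<w<vp-d_1$, and put
$\phi(x)=\max\{0,1-\rho^{-w}d(x,U)\}$. Let $\tilde f$ be obtained from the
product defining $f$ by writing $\phi$ for $\ind_U$ and $\phi\circ T^i$ for
$I_i$. Since $w>1$, the function $\tilde f$ vanishes outside $B_{2\rho}(\Gamma)$,
near which $T,\dots,T^K$ are Lipschitz. Therefore
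$\|\tilde f\|_{Lip}\lesssim\rho^{-w}$. By invariance and (VI),
$$
\|f-\tilde f\|_1\le(K+1)\,\mu(\phi\ne\ind_U)\lesssim\rho^{w\eta-\beta}\mu(U).
$$

The function $\tilde h=h\circ\pi$ is constant on stable leaves. If $x\in\cG_j$
and $I_j(x)\ne I_j(\pi x)$, then by (III) the point $T^jx$ lies in
$B_{\rho+r}(\Gamma)\setminus B_{\rho-r}(\Gamma)$ with $r=Cj^{-\kappa}$. For $j>D$
we have $r=o(\rho)$, because $v\kappa>\beta/\eta\ge1$. So (III) and (VI) give
$$
\|h-\tilde h\|_1\lesssim\sum_{j>D}\big(j^{-q}+j^{-\kappa\eta}\rho^{-\beta}\mu(U)\big)
\lesssim\rho^{v(q-1)}+\rho^{v(\kappa\eta-1)-\beta}\mu(U).
$$

All four functions take values in $[0,1]$. Replacing $f,h$ by $\tilde f,\tilde h$
therefore changes the covariance by at most
$2\|f-\tilde f\|_1+2\|h-\tilde h\|_1$. By (II) the new covariance is
$\lesssim D^{-p}\rho^{-w}$ in absolute value. Dividing by $\mu(U)\ge\rho^{d_1}$,
we obtain
$$
\cR_1\lesssim\rho^{vp-w-d_1}+\rho^{w\eta-\beta}+\rho^{v(q-1)-d_1}+\rho^{v(\kappa\eta-1)-\beta}.
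$$
All four exponents are positive by the choice of $v$ and $w$.

\subsection{Estimating $\cR_2$}\label{sec.R2}
We show that (VII) implies
\begin{equation}\label{R2}
\lim_{K\to\infty}\limsup_{\rho\to0}\cR_2=0 .
\end{equation}
Clearly $\cR_2\le\sum_{j=K+1}^\Delta\mu_U(T^{-j}U)$. To estimate the $j$th term
we use cylinders of order $n=\min\{j,\lceil\rho^{-u_0/\sigma}\rceil\}$, so that
$\rho^{u_0}\lesssim n^{-\sigma}$.

Let $\zeta\subset\gamma^u$ be an $n$-cylinder that meets $U$. The set $T^n\zeta$
has leaf measure at least $\iota$, and its intersection with $T^{-(j-n)}U$ has
leaf measure at most $m(U)$. Hence
$$
\frac{\mu_{\gamma^u}(\zeta\cap T^{-j}U)}{\mu_{\gamma^u}(\zeta)}
\le\frac{\sup_\zeta J_n}{\inf_\zeta J_n}\cdot\frac{m(U)}{\iota}
\lesssim n^{\kappa'}m(U).
$$
The good cylinders among these lie in $B_{\rho+Cn^{-\kappa}}(\Gamma)$. By (I),
(V) and (VII)(i), it follows that
$$
\sum_{\zeta\cap U\ne\varnothing}\mu_{\gamma^u}(\zeta)
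\lesssim(\rho+n^{-\kappa})^{u_0}+n^{-q}\lesssim n^{-\sigma}.
$$
Thus $\mu_{\gamma^u}(U\cap T^{-j}U)\lesssim n^{\kappa'-\sigma}m(U)$. Integrating
over the leaves with $\mu_{\gamma^u}(U)>0$ and using (VII)(ii), we get
$$
\mu_U(T^{-j}U)\lesssim n^{\kappa'-\sigma}
\le j^{\kappa'-\sigma}+\rho^{u_0(1-\kappa'/\sigma)}.
$$
Since $\sigma>\kappa'+1$, summation gives
$\cR_2\lesssim K^{1+\kappa'-\sigma}+\rho^{u_0(1-\kappa'/\sigma)-v}$. This
proves~\eqref{R2}.

\subsection{Convergence to the compound Poisson distribution}\label{sec.conv}
Assume~\eqref{R2}, and let $\rho\to0$ along a subsequence as in
Lemma~\ref{parameters}. For fixed $K$ we have $(N+1)\mu(U)\to t$, and so
$\theta^{N+1}\to e^{-t(1-z)g_K(z)}$. By Theorem~\ref{approx} and
Section~\ref{sec.R1},
$$
\limsup_{\rho\to0}\big|\EE z^{\xi^t_U}-e^{-t(1-z)g_K(z)}\big|
\le t\limsup_{\rho\to0}\cR_2 .
$$
Let $K\to\infty$. By Lemma~\ref{parameters}, $\EE z^{\xi^t_U}\to\varphi_\nu(z)$
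along the subsequence. Every sequence has such a subsequence, so the convergence
holds as $\rho\to0$. The continuity theorem gives~\eqref{conclusion}, and
part~(a) is proved.

\subsection{The necessary and sufficient condition}
Assume~\eqref{star} and fix $k\ge1$. The integrand in
$$
\cR_2=\int z^{W_1^K}\big(1-z^{W_{K+1}^\Delta}\big)\,d\mu_U
$$
is at most $z^k$, unless $W_1^K<k$ and $W_{K+1}^\Delta\ge1$. In that case one of
the first $k$ returns occurs in $(K,\Delta]$, so one of the first $k$ gaps between
successive visits has length in $(K/k,\Delta]$. The first return map preserves
$\mu_U$, so each gap is distributed as $\tau_U$. Hence
$$
\cR_2\le z^k+k\,\mu_U(K/k<\tau_U\le\Delta).
$$
Letting $\rho\to0$, $K\to\infty$ and $k\to\infty$ in this order gives~\eqref{R2}.
Section~\ref{sec.conv} then gives~\eqref{conclusion}.

Conversely, Lemma~\ref{identity} with $z=0$ gives
\begin{equation}\label{entry}
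\PP(\xi^t_U\ge1)=\mu(U)\sum_{n=0}^N\mu_U(\tau_U>n)
\le\Delta\mu(U)+(N+1)\mu(U)\,\mu_U(\tau_U>\Delta).
\end{equation}
If~\eqref{conclusion} holds, the left side tends to $1-e^{-\alpha_1t}$. Dividing
by $t$ and letting $t\to0$ yields
$\liminf_{\rho\to0}\mu_U(\tau_U>\Delta)\ge\alpha_1$. Together with the definition
of $\alpha_1$ this gives~\eqref{star}, and part~(b) is proved.\qed

\section{Examples}\label{examples}

Both examples satisfy (I)--(VI) and~\eqref{exponents}, with
$\alpha_1=\lambda_1=1$. The statement printed in~\cite{HV} would therefore give a
Poisson limit. In both, \eqref{conclusion} fails.

\subsection{The baker's map}
Let $T$ be the baker's map of the unit square, with Lebesgue measure $\mu$. The
leaves are the horizontal and vertical segments. Assumptions (I)--(III) hold with
$\kappa'=0$, with $\cG_n=M$ for large $n$, and with $p,q,\kappa$ arbitrarily
large. Thus~\eqref{exponents} holds for every $\Gamma$ that satisfies (IV)--(VI).
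The construction below also works for a hyperbolic automorphism of the
$2$-torus, so the discontinuity of $T$ plays no role.

Call an interior point regular if it is not periodic and each $T^i$ is affine
near it. Almost every point is regular. Fix a regular point $x_0$, put
$\Gamma_0=\{x_0\}$, and take $\rho_0$ small. Given $\rho_{k-1}$ and finite sets
$\Gamma_0,\dots,\Gamma_{k-1}$, Poincar\'e recurrence provides a regular $y_k$ and
an $n_k\ge1$ with $y_k,T^{n_k}y_k\in B_{\rho_{k-1}}(x_0)$. Let $Q_k$ be the disc
of radius $\rho_k^{4/5}$ around $y_k$, and let $E_k=Q_k\cup T^{n_k}Q_k$. Here
$\rho_k<\rho_{k-1}/2$ is chosen so small that:
\begin{itemize}
\item $n_k\le|\log\rho_k|$, and $T^{n_k}$ is affine on $Q_k$;
\item $Q_k$ and $T^{n_k}Q_k$ lie in $B_{\rho_{k-1}}(x_0)$ and have diameter at
most $\rho_k^{3/4}$;
\item $\mu\big(B_{2\rho_k}(E_k\cup\Gamma_0\cup\dots\cup\Gamma_{k-1})\big)\le3\mu(Q_k)$.
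\end{itemize}
The last requirement can be met because $E_k$ consists of two ellipses of fixed
shape and equal area, whose size is much larger than $\rho_k$. Now take a grid of
mesh $\rho_k/2$. In each open square that meets $E_k$, choose a regular point of
$E_k$ whose orbit contains no point chosen before. These $\lesssim\rho_k^{-1/2}$
points form $\Gamma_k$, and $E_k\subset B_{\rho_k}(\Gamma_k)$.

The set $\Gamma=\bigcup_k\Gamma_k$ is countable and compact, and
$\Gamma\cap T^j\Gamma=\varnothing$ for all $j\ge1$. So for each $j\ge1$ we have
$U\cap T^{-j}U=\varnothing$ once $\rho$ is small. This gives
$\alpha_1=\lambda_1=1$.

Next, $\Gamma$ is covered by $\lesssim\rho^{-1/2}$ balls of radius $\rho$. Indeed,
let $\rho_{k+1}\le\rho<\rho_k$. Then $\Gamma_0\cup\dots\cup\Gamma_k$ has
$\lesssim\rho^{-1/2}$ points, $\Gamma_{k+1}$ lies in two sets of diameter at most
$\rho^{3/4}$, and the rest of $\Gamma$ lies in $B_\rho(x_0)$. Hence (IV) and (V)
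hold with $d_0=1$, $d_1=3$ and $u_0=1/2$. The same bound at radius $r$ covers
$B_{\rho+r}(\Gamma)\setminus B_{\rho-r}(\Gamma)$ by $\lesssim r^{-1/2}$ rings of
area $\lesssim r\rho$. As $\mu(U)\gtrsim\rho^2$, (VI) holds with $\eta=1/2$ and
$\beta=1$.

For $\rho=\rho_k$ we have $Q_k\subset U\cap T^{-n_k}U$ and $\mu(U)\le3\mu(Q_k)$.
Thus $\mu_U(\tau_U>n_k)\le2/3$. Inequality~\eqref{entry} with $\Delta=n_k$ gives
$$
\limsup_{k\to\infty}\PP\big(\xi^t_{B_{\rho_k}(\Gamma)}\ge1\big)\le\tfrac23t,
$$
which is less than $1-e^{-t}$ for $t=1/2$. Parts (i) and (iii) of (VII) hold
here, so (ii) cannot be dropped.

\subsection{An expanding map}
In the expanding case (VII)(ii) is automatic, but the printed statement still
fails. Let $Tx=4x \bmod 1$ and $\Gamma=\{\frac14,\frac12\}$. Since
$T\Gamma=\{0\}$, we have $\alpha_1=\lambda_1=1$. Let $\mu$ be the invariant measure
under which the digits in base $4$ form a stationary concatenation of
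independent words
$$
1\,0^{a+b}\,2\,0^{b},\qquad \PP(a\ge k)=4^{-k},\quad\PP(b\ge k)=2^{-k}\quad(k\ge0),
$$
with $a$ and $b$ independent. Cylinders and Jacobians are understood modulo null
sets.

The word lengths have exponential tails and take the values $2$ and $3$. By the
coupling of aperiodic renewal processes~\cite[Chapter~II]{L}, the digits are
strongly mixing at an exponential rate. Approximating a Lipschitz function by a
function of the first $k/2$ digits gives (II) for every $p$. Every cylinder of
positive measure can be continued by $1$ or by $21$, which gives (I).

The conditional probability $1/J_1$ of a digit, given all later digits, depends
only on the digits up to the next $1$. It equals $1$ for the $b$ zeros just before
the $2$, and otherwise it is $\frac14$, $\frac12$ or $\frac34$. So on an
$n$-cylinder with a $1$ among its last $k$ digits, $J_n$ varies by a factor of at
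most $4^k$. The union of the other $n$-cylinders has measure exponentially small
in $k$. Taking $k=\lceil A\log n\rceil$ gives (III) with $\kappa'=A\log4$, with
$q$ proportional to $A$, and with $\kappa$ arbitrary.

Among the digits of a cylinder that precede its last $1$, at least half have
conditional probability at most $\frac34$. Distinguishing whether or not there is
a $1$ in the second half, we see that all $n$-cylinders have measure exponentially
small in $n$. Hence intervals of length $r$ have measure $\lesssim r^\eta$ for
some $\eta>0$.

The digit $3$ never occurs. So for $\rho=4^{-k-1}$ the set $U$ is the union of the
cylinders $[10^k]$ and $[20^k]$, and $\mu(U)\asymp2^{-k}\asymp\rho^{1/2}$. Thus
(IV)--(VI) hold, and so does~\eqref{exponents} once $A$, and then $p$ and
$\kappa$, are large. However, the starting points of the words with $a=0$ and
$b=k$ form a subset of $U$ of measure $\asymp2^{-k}$, on which $\tau_U=k+1$.
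Therefore~\eqref{star} fails, and by Theorem~\ref{thm1}(b) so
does~\eqref{conclusion}.

\end{document}
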